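\documentclass{article}

\usepackage[margin=3.2cm, nohead]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate,booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\proba}{\mathbb{P}}
\newcommand{\mean}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}

\title{Active clustering beyond the average:\\ query budgets and convex costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Training data can be labeled by asking experts whether two items belong to the same class. The number of queries is then random, and its mean says little about what a fixed budget achieves or about the risk of an overrun. Lutz, de Panafieu, Scott and Stein proved that, on a uniform random partition, the mean is minimized exactly by the chordal algorithms. We show that these algorithms are optimal in a much stronger sense: interrupted after any number of queries, they have the largest possible probability of holding the correct partition. We also determine all functions of the number of queries whose expectation they minimize. We then turn to items that choose their classes independently from an arbitrary distribution. Here we prove that the clique algorithm minimizes the expectation of every nondecreasing convex function of the number of queries, for every number of items. The linear case was conjectured by the same authors. More generally, we characterize the exchangeable models in which the clique algorithm has this property. The proofs turn each algorithm into a basis of a space of polynomials.
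\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Before a classifier can be trained, someone has to sort examples into classes. One way to organize this work is to show an expert two items at a time and ask whether they are of the same kind. A program that chooses these queries adaptively, until the partition into classes is determined, is called an \emph{active clustering algorithm}, or \emph{AC algorithm}.

Lutz, de Panafieu, Scott and Stein~\cite{LPSS} studied the average number of queries in two random models. Their main theorem states that, for a uniform random partition, the optimal algorithms are the \emph{chordal} ones. For items with independent and identically distributed classes, they conjectured that the \emph{clique algorithm} is optimal. This algorithm compares each new item with the known classes, from the largest to the smallest.

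An annotation campaign is seldom judged on its average cost alone. It may be stopped when the money runs out, in which case one wants the best chance that the classes are already right. Or it may have to be completed, with a penalty that grows quickly with the delay. One would expect each budget and each penalty to call for its own algorithm. We show that in the uniform model a single algorithm is best for all budgets, and that in both models a single algorithm is best for all nondecreasing convex penalties. These results are exact for every number of items.

Section~\ref{sec:uni} treats the uniform model, and Section~\ref{sec:random} treats independent classes and other exchangeable models. Section~\ref{sec:limits} shows that several natural strengthenings are false. Complete proofs are in Section~\ref{sec:proofs}, and open problems in Section~\ref{sec:conclusion}.

\paragraph{Related works.}
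The closest work is~\cite{LPSS}, whose results we recall in Theorem~\ref{th:LPSS}. Its lower bound counts queries separately for each pair of classes and adds up the expectations, so it only controls the mean. In the worst case, Liu and Mukherjee~\cite{LM} proved that a partition of $n$ items into an unknown number $k$ of classes requires $kn-\binom{k+1}{2}$ queries, which matches an algorithm of Reyzin and Srivastava~\cite{RS}. Dvo\v{r}\'ak et al.~\cite{DJKKS} found optimal deterministic and randomized strategies when the items are known to come from three classes, and Bastide and Groenland~\cite{BG} gave randomized lower bounds for more classes. Other recent work limits the number of rounds of queries~\cite{BMS,CDS} or allows wrong answers~\cite{DMT}. We know of no earlier result establishing optimality for all budgets or for all convex costs.

Our method draws on the study of products of differences $x_u-x_v$ by Li and Li~\cite{LL} and by Kleitman and Lov\'asz~\cite{Lovasz}. Haiman and Woo extended their results to ideals generated by Specht polynomials; see the proof of Murai, Ohsugi and Yanagawa~\cite{MOY}. The induction in that proof inserts a new coordinate into the classes in order of size, as the clique algorithm does. The vanishing property behind Lemma~\ref{lem:specht} is the standard one for Specht polynomials \cite{MRV,MOY}, and Lemma~\ref{lem:matrix} is a form of the majorization between controllability and Hermite indices in control theory (see~\cite{Zaballa}). We prove both in the form we need. What we add is the link between these algebraic objects and arbitrary adaptive algorithms.

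%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Our results}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\Pi_n$ be the set of partitions of $[n]=\{1,\dots,n\}$. We write $|\pi|$ for the number of blocks of $\pi$, and $\Pi_{n,k}$ for the set of partitions with $k$ blocks. We set $\N=\{0,1,\dots\}$ and $x_+=\max(x,0)$.

As in~\cite{LPSS}, the answers received so far are recorded in the \emph{aggregated graph}. It starts with $n$ isolated vertices. A negative answer adds an edge, and a positive answer merges two vertices, keeping their neighbors. The vertices are thus sets of items, and they form the \emph{current partition}. An AC algorithm always queries two distinct nonadjacent vertices, since all other answers are already known, and it stops when the graph is complete. Algorithms are deterministic unless stated otherwise. Our lower bounds extend to randomized algorithms by averaging.

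\begin{definition}
The \emph{complexity} $X_A(\pi)$ is the number of queries made by the algorithm $A$ on the partition $\pi$. The \emph{discovery time} $D_A(\pi)$ is the index of the last query with a positive answer, or $0$ if there is none.
\end{definition}

The current partition equals $\pi$ exactly from time $D_A(\pi)$ on. Later queries only confirm it.

An algorithm is \emph{chordal} if none of its aggregated graphs, on any input, has an induced cycle of length at least four. The \emph{clique algorithm}, always denoted by $C$, inserts the items $1,\dots,n$ in turn. It tries the existing blocks in order of nonincreasing size until an answer is positive, and opens a new block if all answers are negative. Ties are broken by any fixed rule.

\subsection{Uniform random partitions}\label{sec:uni}

Our starting point is the following. Let $W=W(n)$ be the positive solution of $We^W=n$, and set
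\[
 E_n=\frac14(2W-1)e^{2W},
 \qquad
 \sigma_n=\frac13\sqrt{\frac{3W^2-4W+2}{W+1}\,e^{3W}}.
\]

\begin{theorem}[{\cite[Theorems 2--4]{LPSS}}]\label{th:LPSS}
Let $\pi$ be uniform in $\Pi_n$. The AC algorithms minimizing $\mean X_A$ are exactly the chordal ones. For these, the law of $X_A$ does not depend on $A$, and $(X_A-E_n)/\sigma_n$ tends in distribution to a standard Gaussian as $n\to\infty$.
\end{theorem}

Our first result replaces the inequality between means by one inequality for each time and each number of blocks. Put
\[
 N_A(k,t)=\#\{\pi\in\Pi_{n,k}: D_A(\pi)\le t\},
 \qquad
 N_A(t)=\sum_k N_A(k,t).
\]
A \emph{procedure with budget $t$} is any adaptive, possibly randomized, rule that makes at most $t$ pairwise queries and then guesses the partition.

\begin{theorem}\label{th:budget}
Let $A^*$ be a chordal algorithm and $A$ any AC algorithm on $n$ items. Then
\[
 N_A(k,t)\le N_{A^*}(k,t)\qquad\text{for all $k$ and $t$,}
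\]
with equality for all $k$ and $t$ if and only if $A$ is chordal.

Moreover, on a uniform partition, no procedure with budget $t$ is correct with probability greater than $N_{A^*}(t)/|\Pi_n|$. This value is attained by interrupting $A^*$ after $t$ queries, if it has not stopped, and returning its current partition.
\end{theorem}

In particular, the budget need not be known in advance. The theorem also determines, up to the second order, the number of queries needed when errors are tolerated.

\begin{corollary}\label{cor:error}
Fix $0<\varepsilon<1$, and let $z_\varepsilon$ be the value that a standard Gaussian exceeds with probability $\varepsilon$. The least budget with which a uniform partition of $[n]$ can be guessed with error probability at most $\varepsilon$ is
$E_n+(z_\varepsilon+o(1))\,\sigma_n$.
\end{corollary}

We now let the algorithm run to the end, and suppose that $t$ queries cost $f(t)$. The next theorem describes all costs for which chordal algorithms are optimal.

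\begin{theorem}\label{th:costs}
Let $f\colon\N\to\R$. The chordal algorithms minimize $\mean f(X_A)$ on uniform partitions of $[n]$ for every $n$ if and only if
\begin{equation}\label{eq:cone}
 f(t+1)-f(t)\ \ge\ \tfrac12\bigl(f(t)-f(t-1)\bigr)
 \qquad\text{for all } t\ge5.
\end{equation}
If all these inequalities are strict, then the chordal algorithms are the only minimizers.
\end{theorem}

Condition~\eqref{eq:cone} holds for every nondecreasing convex function. It holds strictly for $t^\alpha$ and $e^{\alpha t}$ with any $\alpha>0$, and for $\log(1+t)$. So the characterization in Theorem~\ref{th:LPSS} remains true for all moments of positive order.

\subsection{Independent classes and other exchangeable models}\label{sec:random}

In the \emph{independent model}, each item falls in class $i$ with probability $p_i>0$, independently of the others, where $p_1+\dots+p_K=1$. This model and the uniform one are \emph{exchangeable}: the probability $w(\pi)$ of a partition depends only on its block sizes. Both also give at least as much weight to uneven block sizes as to even ones, in the following sense.

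\begin{definition}
A partition $\pi$ \emph{dominates} $\tau$ if, for every $i$, the $i$ largest blocks of $\pi$ contain at least as many items as the $i$ largest blocks of $\tau$ (missing blocks count as empty). An exchangeable distribution $w$ on $\Pi_n$ is \emph{monotone} if $w(\pi)\ge w(\tau)$ whenever $|\pi|=|\tau|$ and $\pi$ dominates $\tau$.
\end{definition}

Note that $|\pi|\le|\tau|$ whenever $\pi$ dominates $\tau$.

\begin{theorem}\label{th:convex}
For an exchangeable distribution $w$ on $\Pi_n$, the following are equivalent.
\begin{enumerate}[(i)]
\item The distribution $w$ is monotone.
\item For every AC algorithm $A$ and every nondecreasing convex $f\colon\N\to\R$,
\[
 \mean f(X_C)\le\mean f(X_A).
\]
\item For every AC algorithm $A$, we have $\mean X_C\le\mean X_A$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:iid}
In the independent model, for all $n$ and all $p_1,\dots,p_K$, the clique algorithm minimizes $\mean f(X_A)$ for every nondecreasing convex $f$. The same holds for the restriction to $[n]$ of any exchangeable random partition of the positive integers.
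\end{corollary}

The case $f(t)=t$ of the first statement is Conjecture~5 of~\cite{LPSS}. Other choices of $f$ show that the clique algorithm also minimizes the higher moments, the exponential moments, and the expected overrun $\mean(X_A-s)_+$ of every threshold $s$. All of this remains true conditionally on the number of blocks, since such conditioning preserves monotonicity.

By Theorem~\ref{th:LPSS}, optimality on average fixes the whole law of the complexity in the uniform model. Our next result extends this to the independent model and beyond.

\begin{theorem}\label{th:rigid}
Let $w$ be a monotone distribution whose support is the set of partitions with at most $K$ blocks, for some $K$. Let $f$ be strictly increasing and convex. Then an AC algorithm $A$ minimizes $\mean f(X_A)$ if and only if $(|\pi|,X_A(\pi))$ and $(|\pi|,X_C(\pi))$ have the same law.
\end{theorem}

\subsection{Limits of optimality}\label{sec:limits}

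One could hope to minimize all tail probabilities of the complexity at once, to remove convexity from Theorem~\ref{th:convex}, or to minimize the discovery time with the clique algorithm in the independent model. None of this is possible.

\begin{proposition}\label{prop:limits}
\begin{enumerate}[(a)]
\item On uniform partitions of $n\ge4$ items, no AC algorithm maximizes $\proba(X_A\le t)$ for all $t$.
\item If $C$ minimizes $\mean f(X_A)$ for all $n$ and all monotone distributions, then $f$ is convex on $\{4,5,\dots\}$ and nondecreasing on $\{5,6,\dots\}$.
\item In the independent model with $n=5$, $K\ge3$ and the $p_i$ not all equal, $C$ does not maximize $\proba(D_A\le4)$.
\end{enumerate}
\end{proposition}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs}\label{sec:proofs}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

To each run of an algorithm we attach a polynomial with one linear factor per negative answer. Evaluating these polynomials at suitable points bounds the discovery time. Restricting them to suitable lines bounds the complexity.

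\subsection{Query trees and polynomials}\label{sec:tools}

The \emph{query tree} of an algorithm has one node for each possible sequence of answers. Every internal node has a positive and a negative child, and the leaves correspond bijectively to $\Pi_n$.

\begin{lemma}\label{lem:tree}
Every AC algorithm $A$ has the following properties.
\begin{enumerate}[(a)]
\item $N_A(t)$ is one plus the number of internal nodes of depth less than $t$. Equivalently, it is the number of leaves of the query tree cut at depth $t$.
\item $\sum_{\pi\in\Pi_{n,k}}(X_A(\pi)-D_A(\pi))=|\Pi_{n,k-1}|$ for $1\le k\le n$.
\item For every $f\colon\N\to\R$,
\[
 \sum_{\pi\in\Pi_n}f(X_A(\pi))
 =f(0)+\sum_{\pi:\,|\pi|<n}\bigl(2f(D_A(\pi))-f(D_A(\pi)-1)\bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
If $\pi$ is the current partition at a node, then the run on input $\pi$ passes through this node and receives only negative answers afterwards. Send each $\pi$ with $|\pi|<n$ to the node where its last positively answered query is asked. This is a bijection onto the internal nodes, whose inverse sends a node to the current partition of its positive child. The image of $\pi$ has depth $D_A(\pi)-1$, and its aggregated graph has $|\pi|+1$ vertices. Since the partition into singletons has discovery time $0$, this proves (a).

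The difference $X_A(\pi)-D_A(\pi)$ counts the internal nodes with current partition $\pi$. So the sum in (b) counts the internal nodes with $k$ vertices, and these correspond to $\Pi_{n,k-1}$.

For (c), grow the tree from its root. Giving two children to a leaf of depth $d$ adds $2f(d+1)-f(d)$ to the sum of $f$ over the depths of the leaves. Now apply the bijection.
\end{proof}

\paragraph{A generic section.}
For $\pi\in\Pi_n$, let $V_\pi\subseteq\R^n$ be the space of vectors that are constant on each block of $\pi$. It has dimension $|\pi|$. Fix linear forms $\theta_1,\dots,\theta_n$ on $\R^n$ such that $\theta_1,\dots,\theta_{|\pi|}$ are coordinates on $V_\pi$ for every $\pi$. Such forms exist, because their coefficients only have to avoid the zeros of finitely many nonzero polynomials.

Fix $r\in[n]$. The notation below depends on $r$, which will be specified in each application. Set
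\[
 \Lambda=\{x\in\R^n:\ \theta_1(x)=\dots=\theta_{r-1}(x)=0,\ \theta_r(x)=1\},
 \qquad
 \Lambda_\pi=\Lambda\cap V_\pi.
\]
If $|\pi|<r$, then $\Lambda_\pi$ is empty. Otherwise it is an affine space with coordinates $\theta_{r+1},\dots,\theta_{|\pi|}$. In particular, $\Lambda$ has dimension $n-r$, and for $\rho\in\Pi_{n,r}$ the set $\Lambda_\rho$ is a single point $\xi_\rho$.

Suppose that $u$ and $v$ lie in different blocks of $\pi$. The zero set of $x_u-x_v$ in $\Lambda_\pi$ is $\Lambda_{\pi'}$, where $\pi'$ merges these two blocks. Hence
\begin{equation}\label{eq:factor}
 \text{on $\Lambda_\pi$, the form $x_u-x_v$ is nonzero if $|\pi|=r$, and nonconstant if $|\pi|>r$.}
\end{equation}

\paragraph{The polynomials of an algorithm.}
Cut each branch of the query tree of $A$ as soon as the aggregated graph has $r$ vertices. At a leaf of the cut tree, the graph either has $r$ vertices or is complete. In both cases the current partition is the only input with at least $r$ blocks that reaches this leaf. So the leaves correspond bijectively to the partitions with at least $r$ blocks. The path to the leaf $\pi$ has $n-|\pi|$ positive answers, and its number of negative answers is
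\begin{equation}\label{eq:d}
 d_A(\pi)=
 \begin{cases}
 D_A(\pi)-(n-r)&\text{if }|\pi|=r,\\
 X_A(\pi)-(n-|\pi|)&\text{if }|\pi|>r.
 \end{cases}
\end{equation}
For each of these negative answers, choose items $u$ and $v$, one in each of the two vertices compared. The choices may depend on $\pi$. Let $P^A_\pi$ be the product of the resulting $d_A(\pi)$ factors $x_u-x_v$.

Write $\tau\prec_A\pi$ if, at the node where their paths separate, $\tau$ takes the positive branch and $\pi$ the negative one. This is a linear order on the leaves. We have:
\begin{enumerate}
\item[(P1)] if $\tau\prec_A\pi$, then $P^A_\pi$ vanishes on $\Lambda_\tau$;
\item[(P2)] the restriction of $P^A_\pi$ to $\Lambda_\pi$ is a nonzero polynomial, of degree exactly $d_A(\pi)$ if $|\pi|>r$.
\end{enumerate}
For (P1), the two vertices compared at the separating node lie in one block of $\tau$, so the corresponding factor vanishes on $V_\tau$. Property (P2) follows from~\eqref{eq:factor}.

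\begin{lemma}\label{lem:basis}
Let $s\in\N$. Consider the products $P^A_\pi\,m$, where $|\pi|\ge r$, where $m$ is a monomial in $\theta_{r+1},\dots,\theta_{|\pi|}$, and where $d_A(\pi)+\deg m\le s$. They form a basis of the polynomials of degree at most $s$ on $\Lambda$.
\end{lemma}

\begin{proof}
Suppose that $\sum_\pi P^A_\pi g_\pi=0$ on $\Lambda$, where the $g_\pi\in\R[\theta_{r+1},\dots,\theta_{|\pi|}]$ are not all zero. Take the first $\pi$ in the order $\prec_A$ with $g_\pi\ne0$, and restrict to $\Lambda_\pi$. By (P1), we get $P^A_\pi g_\pi=0$ on $\Lambda_\pi$. Both factors are nonzero polynomials on this affine space, a contradiction. So the products are independent.

It remains to count them. Walk down the cut tree at random, taking the negative branch with probability $q$. The walk ends at a leaf, which gives the polynomial identity
$\sum_\pi(1-q)^{n-|\pi|}q^{d_A(\pi)}=1$. Therefore
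\[
 \sum_{\pi:\,|\pi|\ge r}\frac{q^{d_A(\pi)}}{(1-q)^{|\pi|-r+1}}=\frac1{(1-q)^{n-r+1}}.
\]
The coefficient of $q^s$ on the left is the number of our products. On the right it is the number of monomials of degree at most $s$ in $n-r$ variables.
\end{proof}

The clique algorithm is special because its polynomials vanish on many more subspaces than (P1) requires.

\begin{lemma}\label{lem:specht}
The items defining the polynomials $P^C_\pi$ can be chosen so that the following holds. If $|\pi|>r$ and $P^C_\pi$ is not identically zero on $V_\tau$, then $\pi$ dominates $\tau$. In particular $|\tau|\ge|\pi|$.
\end{lemma}

\begin{proof}
As $|\pi|>r$, the run on $\pi$ is not cut. Say that an item has \emph{rank} $j$ if it is the $j$th smallest item of its block of $\pi$. When an item $v$ of rank $j$ is inserted, it receives a negative answer from every block of current size at least $j$. Indeed, if $j=1$ it is compared with all blocks, and if $j>1$ its own block has current size $j-1$ and is tried after the larger ones. For each such query, choose $v$ and the item of rank $j$ in the other block. Make all remaining choices arbitrarily. Then $x_u-x_v$ divides $P^C_\pi$ for any two distinct items $u,v$ of equal rank.

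If $P^C_\pi$ is not identically zero on $V_\tau$, no block of $\tau$ contains two items of equal rank. Let $n_j$ be the number of items of rank $j$, which is the number of blocks of $\pi$ of size at least $j$. Any $i$ blocks of $\tau$ contain at most $\sum_j\min(i,n_j)$ items. This sum is the total size of the $i$ largest blocks of $\pi$.
\end{proof}

From now on, the $P^C_\pi$ are chosen as in Lemma~\ref{lem:specht}.

\subsection{Proof of Theorem~\ref{th:budget}}

For a polynomial $g$, write $\operatorname{ev}(g)=(g(\xi_\rho))_{\rho\in\Pi_{n,r}}$. Let $H_s=\{\operatorname{ev}(g):\deg g\le s\}$. This space does not depend on any algorithm.

\begin{lemma}\label{lem:points}
For every AC algorithm $A$, the vectors $\operatorname{ev}(P^A_\rho)$ with $\rho\in\Pi_{n,r}$ form a basis of $\R^{\Pi_{n,r}}$. Moreover, for every $s\in\N$,
\begin{equation}\label{eq:points}
 \#\{\rho\in\Pi_{n,r}:d_A(\rho)\le s\}\ \le\ \dim H_s\ =\ \#\{\rho\in\Pi_{n,r}:d_C(\rho)\le s\}.
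\end{equation}
\end{lemma}

\begin{proof}
By (P1) and (P2), these vectors form a triangular matrix with nonzero diagonal, so they are a basis. Those with $d_A(\rho)\le s$ lie in $H_s$, which gives the inequality.

By Lemma~\ref{lem:specht}, we have $\operatorname{ev}(P^C_\pi)=0$ whenever $|\pi|>r$. Applying $\operatorname{ev}$ to the basis of Lemma~\ref{lem:basis} for $C$, we see that $H_s$ is spanned by the vectors $\operatorname{ev}(P^C_\rho)$ with $|\rho|=r$ and $d_C(\rho)\le s$. This gives the equality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:budget}]
Equations~\eqref{eq:d} and~\eqref{eq:points} with $r=k$ give $N_A(k,t)\le N_C(k,t)$ for $t\ge n-k$. Both sides vanish for smaller $t$. By Lemma~\ref{lem:tree}(b),
\[
 \sum_{\pi}\bigl(X_A(\pi)-X_C(\pi)\bigr)
 =\sum_{\pi}\bigl(D_A(\pi)-D_C(\pi)\bigr)
 =\sum_{k=1}^n\sum_{t\ge0}\bigl(N_C(k,t)-N_A(k,t)\bigr).
\]
All terms on the right are nonnegative. So $C$ has minimal average complexity, and $A$ does if and only if $N_A(k,t)=N_C(k,t)$ for all $k$ and $t$. By Theorem~\ref{th:LPSS}, this happens exactly when $A$ is chordal. The first assertion follows.

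Now take a deterministic procedure with budget $t$. Skip its queries whose answers are already known, and continue it in any way to an AC algorithm $A$. Its guess is determined by the leaf reached in the query tree of $A$ cut at depth $t$. By Lemma~\ref{lem:tree}(a), it is correct on at most $N_A(t)\le N_{A^*}(t)$ inputs. Averaging gives the same bound for randomized procedures. Finally, the interrupted algorithm $A^*$ is correct exactly when $D_{A^*}(\pi)\le t$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:error}]
By Theorem~\ref{th:budget}, the least budget is the least $t$ with $\proba(D_{A^*}\le t)\ge1-\varepsilon$. By Lemma~\ref{lem:tree}(b), the nonnegative variable $X_{A^*}-D_{A^*}$ has mean less than $1$. As $\sigma_n\to\infty$, Theorem~\ref{th:LPSS} shows that $(D_{A^*}-E_n)/\sigma_n$ tends in distribution to a standard Gaussian. Its quantiles therefore tend to the Gaussian quantiles.
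\end{proof}

\subsection{Proof of Theorem~\ref{th:costs}}\label{sec:proof_costs}

\paragraph{Sufficiency.}
Let $A^*$ be chordal and $A$ arbitrary. Put $g(t)=2f(t)-f(t-1)$, and substitute $g(D)=g(1)+\sum_{1\le t<D}(g(t+1)-g(t))$ in Lemma~\ref{lem:tree}(c). This gives
\begin{equation}\label{eq:gap}
 \sum_\pi\bigl(f(X_A(\pi))-f(X_{A^*}(\pi))\bigr)
 =\sum_{t\ge1}\bigl(2f(t+1)-3f(t)+f(t-1)\bigr)\bigl(N_{A^*}(t)-N_A(t)\bigr).
\end{equation}

We claim that the terms with $t\le4$ vanish. For $n\le3$ every algorithm is chordal, so let $n\ge4$. Consider a node reached by $a$ positive and $b$ negative answers, with $a+b\le3$. Its graph has $n-a\ge b+1$ vertices and at most $b$ edges, so it is complete exactly when $n-a=b+1\le2$. This condition does not involve the algorithm, and the claim follows from Lemma~\ref{lem:tree}(a).

Under~\eqref{eq:cone}, the other terms of~\eqref{eq:gap} are nonnegative by Theorem~\ref{th:budget}. If the inequalities~\eqref{eq:cone} are strict and $A$ is not chordal, the same theorem shows that some term is positive.

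\paragraph{Necessity.}
We use an example on four vertices, as in \cite[Figure~1]{LPSS}. Let $n\ge4$. The algorithm $A_1$ first queries the pairs $(1,2),(2,3),\dots,(n-1,n)$, which turns the aggregated graph into a path. It then scans this path from left to right. Each vertex is compared, in order of creation, with the earlier blocks not adjacent to it, until an answer is positive or none is left. In the first phase the graph is a forest. In the second it consists of a clique, at most one further vertex with neighbors in the clique, and a path hanging from that vertex. So $A_1$ is chordal.

Consider the node of depth $n-1$ reached by $n-4$ positive answers followed by three negative ones. Its graph is a path $abcd$. Let $A_2$ agree with $A_1$ except from this node on, where it queries $ad$ and, if the answer is negative, $ac$ and $bd$. Five partitions reach the node, and their complexities are as follows.
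\begin{center}
\begin{tabular}{cccccc}
\toprule
 & $ac|bd$ & $ac|b|d$ & $ad|b|c$ & $a|bd|c$ & $a|b|c|d$\\
\midrule
$A_1$ & $n+1$ & $n+1$ & $n+1$ & $n+2$ & $n+2$\\
$A_2$ & $n+2$ & $n+2$ & $n$ & $n+2$ & $n+2$\\
\bottomrule
\end{tabular}
\end{center}
If $A_1$ minimizes $\mean f(X_A)$, then $2f(n+2)-3f(n+1)+f(n)\ge0$. This is~\eqref{eq:cone} for $t=n+1$. \qed

\subsection{Proof of Theorem~\ref{th:convex}}

We begin with a lemma on polynomial matrices. Let $I$ be a finite set. Call $\Phi\in\R[y]^{I\times I}$ \emph{triangular} if its diagonal entries are nonzero and, for some linear order on $I$, we have $\Phi_{ij}=0$ whenever $j$ precedes $i$.

\begin{lemma}\label{lem:matrix}
Let $\Phi,\Psi\in\R[y]^{I\times I}$ be triangular, possibly for different orders, and put $b_i=\deg\Phi_{ii}$ and $a_i=\deg\Psi_{ii}$. Suppose that, for each $i$, all entries in row $i$ of $\Phi$ have degree at most $b_i$. Suppose also that $\Psi=Q\Phi$ for some $Q\in\R[y]^{I\times I}$. Then
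\[
 \sum_i(b_i-s)_+\le\sum_i(a_i-s)_+\qquad\text{for all }s\in\N.
\]
\end{lemma}

\begin{proof}
Let $F=\R[y]^I$, with unit vectors $e_i$. Let $M$ be the $\R[y]$-module generated by the rows $\Phi_i$ of $\Phi$, and let $L$ be the real vector space of elements of $F$ whose entries have degree less than $s$. We bound the real dimension of $F/(M+L)$ from both sides.

The rows of $\Psi$ lie in $M$. Euclidean division by these rows, one column at a time in the order of $\Psi$, shows that the vectors $y^je_i$ with $j<a_i$ span $F/M$. Those with $j<s$ lie in $L$. Hence
\[
 \dim F/(M+L)\le\sum_i(a_i-s)_+.
\]

In the same way, the vectors $y^je_i$ with $j<b_i$ span $F/M$. They are also independent modulo $M$: if the first nonzero entry of an element of $M$, in the order of $\Phi$, is in position $i$, then it is a multiple of $\Phi_{ii}$. So $\dim F/M=\sum_ib_i$. The vectors $y^j\Phi_i$ with $0\le j<s-b_i$ are independent and lie in $M\cap L$. Therefore
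\begin{align*}
 \dim F/(M+L)&=\dim F/M-\dim L+\dim(M\cap L)\\
 &\ge\sum_i\bigl(b_i-s+(s-b_i)_+\bigr)=\sum_i(b_i-s)_+.\qedhere
\end{align*}
\end{proof}

Call $U\subseteq\Pi_{n,k}$ an \emph{upper set} if it contains every partition in $\Pi_{n,k}$ that dominates one of its members. The next lemma is the main step.

\begin{lemma}\label{lem:upper}
For every upper set $U\subseteq\Pi_{n,k}$, every AC algorithm $A$ and every nondecreasing convex $f$,
\[
 \sum_{\pi\in U}f(X_C(\pi))\le\sum_{\pi\in U}f(X_A(\pi)).
\]
\end{lemma}

\begin{proof}
If $k=1$, every algorithm makes $n-1$ queries. Let $k\ge2$ and take $r=k-1$. For each $\tau\in U$, the space $\Lambda_\tau$ is a line with coordinate $y=\theta_k$. We build two matrices in $\R[y]^{U\times U}$ by restricting polynomials to these lines.

\emph{The matrix of $C$.}
Let $\Phi_{\pi\tau}$ be the restriction of $P^C_\pi$ to $\Lambda_\tau$. By (P1) and (P2), $\Phi$ is triangular for $\prec_C$ and $\deg\Phi_{\pi\pi}=d_C(\pi)$. All entries in row $\pi$ have degree at most $d_C(\pi)$.

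\emph{The matrix of $A$.}
Let $\pi\in U$. By Lemma~\ref{lem:points}, there are unique real numbers $c_\rho$ such that
\begin{equation}\label{eq:correct}
 \widetilde P_\pi=P^A_\pi-\sum_{\rho\in\Pi_{n,r}}c_\rho P^A_\rho
 \qquad\text{satisfies}\qquad
 \operatorname{ev}(\widetilde P_\pi)=0.
\end{equation}
We claim that $c_\rho\ne0$ implies $\pi\prec_A\rho$. It suffices to check this for the first $\rho$, in the order $\prec_A$, with $c_\rho\ne0$. Evaluating at $\xi_\rho$ and using (P1) and (P2) gives $P^A_\pi(\xi_\rho)=c_\rho P^A_\rho(\xi_\rho)\ne0$. By (P1) this excludes $\rho\prec_A\pi$, and the claim follows.

By the claim and (P1), the sum in~\eqref{eq:correct} vanishes on $\Lambda_\tau$ whenever $\tau\preceq_A\pi$. Let $\Psi_{\pi\tau}$ be the restriction of $\widetilde P_\pi$ to $\Lambda_\tau$. Then $\Psi$ is triangular for $\prec_A$, and $\deg\Psi_{\pi\pi}=d_A(\pi)$.

\emph{Comparison.}
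Using Lemma~\ref{lem:basis} for $C$, write
\[
 \widetilde P_\pi=\sum_{\eta:\,|\eta|\ge r}P^C_\eta\,g_\eta
 \quad\text{on }\Lambda,
 \qquad g_\eta\in\R[\theta_{r+1},\dots,\theta_{|\eta|}].
\]
Apply $\operatorname{ev}$. The left side vanishes, and so do the terms with $|\eta|>r$, by Lemma~\ref{lem:specht}. By Lemma~\ref{lem:points}, the constants $g_\eta$ with $|\eta|=r$ are therefore zero. So only terms with $|\eta|\ge k$ occur.

Now restrict to $\Lambda_\tau$ with $\tau\in U$. By Lemma~\ref{lem:specht}, a term can survive only if $\eta$ dominates $\tau$. This forces $|\eta|=k$ and $\eta\in U$, and then $g_\eta\in\R[y]$. Thus
\[
 \Psi_{\pi\tau}=\sum_{\eta\in U}g_\eta(y)\,\Phi_{\eta\tau}\qquad\text{for all }\tau\in U.
\]
As the $g_\eta$ do not depend on $\tau$, we have $\Psi=Q\Phi$ for a polynomial matrix $Q$. Lemma~\ref{lem:matrix} gives
\begin{equation}\label{eq:major}
 \sum_{\pi\in U}(d_C(\pi)-s)_+\le\sum_{\pi\in U}(d_A(\pi)-s)_+\qquad\text{for all }s\in\N.
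\end{equation}
Finally, $h(d)=f(d+n-k)$ is nondecreasing and convex on $\N$. So $h(d)=h(0)+\sum_{s\ge0}\gamma_s(d-s)_+$, where $\gamma_0=h(1)-h(0)$ and $\gamma_s=h(s+1)-2h(s)+h(s-1)$ for $s\ge1$ are all nonnegative. The lemma follows from~\eqref{eq:d} and~\eqref{eq:major}.
\end{proof}

A \emph{transfer} moves one item from a block of size $b\ge2$ to another block of size $a\ge b$. The new partition dominates the old one and has the same number of blocks. Conversely, if $\pi$ dominates $\tau$, then the block sizes of $\pi$ arise from those of $\tau$ by repeatedly moving one unit from a part to another part at least as large \cite[Chapter~I, (1.16)]{Macdonald}. If $|\pi|=|\tau|$, no part is emptied along the way. Hence
\begin{equation}\label{eq:transfer}
 \text{an exchangeable $w$ is monotone if and only if no transfer decreases $w$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:convex}]
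Assume (i). For each $k$ and each positive value $\omega$ taken by $w$ on $\Pi_{n,k}$, the \emph{level set} $\{\pi\in\Pi_{n,k}:w(\pi)\ge\omega\}$ is an upper set. The function $w$ is a combination, with positive coefficients, of the indicator functions of these level sets. So Lemma~\ref{lem:upper} gives (ii). Clearly (ii) implies (iii).

Suppose now that (i) fails. By~\eqref{eq:transfer}, some transfer turns a partition $\pi$ into a partition $\pi'$ with $w(\pi')<w(\pi)$. By exchangeability we may assume that the item moved is $n$. Then $\pi$ and $\pi'$ induce the same partition of $[n-1]$. In $\pi$ the item $n$ joins a block $B$ of size $b-1\ge1$, and in $\pi'$ it joins a block $B'$ of size $a\ge b$. So $C$ tries $B'$ before $B$. Modify $C$ by exchanging the positions of $B$ and $B'$ when $n$ is inserted into this particular partition of $[n-1]$. For some $\delta>0$, this saves $\delta$ queries on $\pi$, adds $\delta$ queries on $\pi'$, and leaves all other complexities unchanged. The mean decreases, so (iii) fails.
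\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:iid}]
In the independent model,
\[
 w(\pi)=\sum_{\kappa}\prod_{B\in\pi}p_{\kappa(B)}^{|B|},
\]
where $\kappa$ ranges over the injections from the blocks of $\pi$ to $[K]$. Consider a transfer between blocks of sizes $a\ge b\ge2$. Pair each $\kappa$ with the injection obtained by exchanging the classes $i,j$ of these two blocks. The transfer changes the contribution of the pair by a positive multiple of
\begin{equation}\label{eq:muirhead}
 p_i^{a+1}p_j^{b-1}+p_j^{a+1}p_i^{b-1}-p_i^ap_j^b-p_j^ap_i^b
 =(p_ip_j)^{b-1}(p_i-p_j)\bigl(p_i^{a-b+1}-p_j^{a-b+1}\bigr).
\end{equation}
This is nonnegative, so $w$ is monotone by~\eqref{eq:transfer}.

Given an exchangeable partition of the positive integers, draw $n$ independent uniform elements of $[m]$, and partition the $n$ draws according to their blocks. The resulting law on $\Pi_n$ is a mixture of independent models, hence monotone. As $m\to\infty$, the draws are distinct with probability tending to $1$, so this law tends to that of the restriction to $[n]$. Monotonicity passes to the limit. In both cases Theorem~\ref{th:convex} applies.
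\end{proof}

\subsection{Proof of Theorem~\ref{th:rigid}}

We may assume $K\le n$. If the two laws agree, then $A$ is a minimizer by Theorem~\ref{th:convex}.

Conversely, let $A$ minimize $\mean f(X_A)$, and put $c=f(1)-f(0)>0$. Both $ct$ and $f(t)-ct$ are nondecreasing and convex, so $C$ is optimal for each of them. As $A$ is optimal for their sum, $\mean X_A=\mean X_C$. The decomposition of $w$ into level sets and Lemma~\ref{lem:upper} then give
\begin{equation}\label{eq:equal}
 \sum_{\pi\in U}X_A(\pi)=\sum_{\pi\in U}X_C(\pi)\qquad\text{for every level set }U.
\end{equation}
It suffices to show that $X_A$ and $X_C$ take the same multiset of values on each level set $U\subseteq\Pi_{n,k}$. This is clear for $k=1$. Let $2\le k\le K$ and $r=k-1$, and keep the notation of the proof of Lemma~\ref{lem:upper}.

Since $w$ is positive on $\Pi_{n,r}$, this set is itself a level set. By~\eqref{eq:equal}, Lemma~\ref{lem:tree}(b) and~\eqref{eq:d}, the functions $d_A$ and $d_C$ have the same sum over $\Pi_{n,r}$. Hence equality holds in~\eqref{eq:points} for every $s$, and the vectors $\operatorname{ev}(P^A_\rho)$ with $d_A(\rho)\le s$ form a basis of $H_s$. For $\pi\in U$ we have $\operatorname{ev}(P^A_\pi)\in H_{d_A(\pi)}$, so only partitions $\rho$ with $d_A(\rho)\le d_A(\pi)$ have $c_\rho\ne0$ in~\eqref{eq:correct}. Therefore all entries in row $\pi$ of $\Psi$ have degree at most $d_A(\pi)$.

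By~\eqref{eq:equal} for $U$, the determinants of $\Psi$ and $\Phi$ have the same degree. As $\Psi=Q\Phi$, the determinant of $Q$ is a nonzero constant, and $Q^{-1}$ is a polynomial matrix. We can thus apply Lemma~\ref{lem:matrix} with the roles of $\Phi$ and $\Psi$ exchanged. It follows that equality holds in~\eqref{eq:major} for all $s$. Taking differences in $s$, we obtain
\[
 \#\{\pi\in U:d_A(\pi)>s\}=\#\{\pi\in U:d_C(\pi)>s\}\qquad\text{for all }s\in\N,
\]
and the two multisets are equal. \qed

\subsection{Proof of Proposition~\ref{prop:limits}}

We use the algorithms $A_1$ and $A_2$ of Section~\ref{sec:proof_costs}. By Theorems~\ref{th:LPSS} and~\ref{th:rigid} for the uniform model, $X_{A_1}$ and $X_C$ take the same multiset of values on each $\Pi_{n,k}$.

(a) An algorithm maximizing $\proba(X_A\le t)$ for all $t$ would minimize the mean, so its complexity would have the law of $X_{A_1}$. But the table gives $\proba(X_{A_2}\le n)>\proba(X_{A_1}\le n)$.

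(b) The uniform distributions on $\Pi_{n,2}$ and on $\Pi_{n,3}$ are monotone. Comparing $A_1$ with $A_2$ under each of them gives $f(n+2)\ge f(n+1)$ and $f(n)-2f(n+1)+f(n+2)\ge0$ for all $n\ge4$.

(c) On five items, no algorithm stops before its fourth query. The partitions with $D_A\le4$ are the current partitions at the $16$ nodes of depth $4$, and $\binom4j$ of them have $5-j$ blocks. Let $A$ begin by comparing item $1$ with the four others. Then these partitions have block sizes $(j+1,1,\dots,1)$, so each has the largest probability in $\Pi_{5,5-j}$. For $C$, the answers positive, negative, negative, positive lead to $12|34|5$. By~\eqref{eq:muirhead} with $a=b=2$, this partition is strictly less likely than one with block sizes $(3,1,1)$. Hence $\proba(D_C\le4)<\proba(D_A\le4)$. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion}\label{sec:conclusion}
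%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In both models of~\cite{LPSS}, an algorithm that is optimal on average is also optimal for every nondecreasing convex cost. In the uniform model it is moreover optimal for every budget.

\paragraph{Choosing an algorithm.}
The clique algorithm uses neither the class probabilities, nor the number of classes, nor the cost function. If the items are sampled independently and the annotation must be completed, knowing these parameters brings no gain for any nondecreasing convex cost.

\paragraph{Open problems.}
We do not know the best success probability under a fixed budget in the independent model, where a procedure can exploit the bound on the number of classes and where Proposition~\ref{prop:limits}(c) shows that discovery times behave differently. Theorem~\ref{th:rigid} describes the optimal algorithms of that model by the law of their complexity, and a description by their aggregated graphs would be welcome. Finally, for exchangeable distributions that are not monotone, Theorem~\ref{th:convex} rules out the clique algorithm but does not say what should replace it.

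\end{document}
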